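# A Null-Vector Technique for Imaging Complex Standing Wave Patterns of Microwave Cavities with an Uncalibrated Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a scanned perturbation determines the amplitude and phase of the electric field in a two-dimensional microwave cavity with four ports. The perturbation may have any electric and magnetic dipole response of full rank. This response may be strong, unknown, and different at every position. The only datum needed is the null vector of the change in the scattering matrix. An explicit formula recovers the unperturbed fields from it, up to one constant, with no magnetic field contamination and no mode mixing. The result holds with losses, overlapping resonances and broken time-reversal symmetry. A least-squares version is proved to be Lipschitz stable. For a perturbation of multipole order $p\ge1$, $2p+2$ ports suffice and fewer do not. The work is theoretical, and no measurements or simulations are reported.

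## I. Introduction

The field in a flat microwave cavity obeys the same equation as the wavefunction of a particle in a hard-walled well. Field maps are therefore used both to test microwave devices and to study wave chaos. When time-reversal symmetry is broken the wavefunctions are complex, and their phases, which fix the currents, are as important as their amplitudes.

Maier and Slater [1] mapped fields by recording the frequency shift caused by a small body, and Sridhar [2] applied the idea to chaotic billiards. Gokirmak, Wu, Bridgewater and Anlage [3] moved a pin through a sealed cavity with an external magnet and imaged $|E_z|^2$ with and without time-reversal symmetry. Their images carry no phase and contain a magnetic field contribution of about 10%. Mode mixing required a mode separation of about 15 MHz for a 6.5 MHz bandwidth, and the imaging ended at 15.4 GHz although the cavity is two-dimensional up to 19.05 GHz. The measured shifts were also about five times the predicted ones, so the response of the pin is not known in advance.

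Other methods remove some of these restrictions. Nonresonant bead pulling [4] and complex frequency shifts [5] give phase information, but rely on first-order perturbation theory and a fixed polarizability. Trial functions recover the sign of a real eigenfunction [6]. A movable antenna measures complex fields [7], but it needs access through the lid, and it distorts the patterns of overlapping resonances [8].

The closest work concerns the change $\Delta S$ of a multiport scattering matrix. Its eigenvectors or singular vectors, or those of related operators, give wavefronts that focus on a target or avoid it [9,10]. Sol, Le Magoarou and del Hougne [11] showed that $\Delta S$ has rank one for a single-channel target of any strength. It then gives the port fields at the target up to an unknown factor. Such factors can be fixed for embedded ports with known tunable loads [12]. Separately, Bal and Uhlmann [13] showed how to use ratios of solutions of an elliptic equation, provided that certain determinants do not vanish. These results do not cover a moving body with unknown electric and magnetic responses, for which even the ratios of the fields are not directly measured.

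We solve that problem here. The null vector of $\Delta S$ is the drive whose electric and magnetic fields both vanish at the perturbation, so it does not depend on the perturbation at all. We prove that its variation with position determines the complex fields, and that it does so stably. No determinant condition is imposed on the fields. To our knowledge this is the first exact inversion of a perturbation scan that needs neither a weak perturbation, nor an isolated resonance, nor a known polarizability.

Section II gives the principle of the measurement and Section III the setup and assumptions. Section IV proves the reconstruction and stability theorems and extracts the eigenfunctions. Section V treats the limitations, and Section VI concludes.

## II. Principle of the Measurement

Let $u^b(\mathbf r)$ be the field $E_z$ in the unperturbed cavity when a unit wave enters port $b$, and let $u=(u^1,\dots,u^N)$. A drive $a\in\mathbb C^N$ produces the field $a\cdot u$. The dot product involves no complex conjugation. In a uniformly filled region,

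$$(\nabla^2+k^2)u=0, \tag{1}$$

where $k\neq0$ may be complex. Define

$$D_+=\frac{\partial_x-i\partial_y}{k},\qquad D_-=-\frac{\partial_x+i\partial_y}{k}.$$

For any solution $w$ of Eq. (1), put $w_m=D_+^mw$ and $w_{-m}=D_-^mw$ for $m\ge0$. Since $D_+D_-w=w$,

$$D_\pm w_m=w_{m\pm1}\quad\text{for all integers }m. \tag{2}$$

By the Bessel recurrences, $u_m(\mathbf r)$ is the coefficient of $J_m(k\rho)e^{im\vartheta}$ in the expansion of $u$ in polar coordinates about $\mathbf r$. Thus $u_0$ is the electric field, and $u_{\pm1}$ are proportional to the circular components of the magnetic field.

A perturbation at $\mathbf r$ converts the coefficients $e_m$ of the field exciting it into coefficients $s=te$ of outgoing waves $H_m^{(1)}(k\rho)e^{im\vartheta}$. It has *order $p$* if $t$ acts only on the indices $|m|\le p$. The electric and magnetic dipole description used in Refs. [1,3] is the case $p=1$.

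Let $U(\mathbf r)$ be the matrix with rows $u_{-p},\dots,u_p$. The outgoing waves return from the rest of the cavity as regular waves $\Gamma s$, and they reach the ports as $Vs$. Hence $s=t(Ua+\Gamma s)$, and

$$\Delta S(\mathbf r)=VTU,\qquad T=(1-t\Gamma)^{-1}t. \tag{3}$$

This standard multiple-scattering formula is exact. All mode mixing is contained in $\Gamma$, and all properties of the perturbation are contained in $t$. If $V$ has rank $2p+1$ and $T$ is invertible, then $\Delta S\,c=0$ is equivalent to

$$c\cdot u_m(\mathbf r)=0,\qquad |m|\le p. \tag{4}$$

Neither $t$ nor $\Gamma$ appears in Eq. (4).

## III. Measurement Setup

### A. Cavity and ports

Let $\Omega$ be a connected open part of the cavity in which Eq. (1) holds. The rest may contain antennas, absorbers, magnetized ferrites or any other linear elements, none of which need be known. We assume that the driven problem has a unique solution with and without the perturbation, as it does in a lossy cavity. Then $1-t\Gamma$ is invertible.

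Let $v$ denote the port fields of the adjoint cavity, in which the magnetization is reversed. Lorentz reciprocity, applied on a small circle about $\mathbf r$, shows that column $m$ of $V$ is a nonzero multiple of $v_{-m}(\mathbf r)$.

We assume that the components of $u$ are linearly independent functions on $\Omega$, and likewise those of $v$. This holds for distinct thin antennas adjoining $\Omega$, because a vanishing field implies zero current and voltage at every port.

### B. Perturbation

The perturbation has order $p\geq 1$, and $t$ is invertible on the indices $|m|\le p$. Nothing else is assumed about $t$. It may depend on $\mathbf r$ in any way, for example through tilting or an irreproducible contact with the floor. Finite-size corrections are treated in Section V B.

### C. Data acquisition

Unless stated otherwise, $N=2p+2$. For $p=1$ this means four ports. The cavity of Ref. [3] has four coupling holes, and four-port measurements on such billiards are established [10].

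The matrix $S$ is recorded once without the perturbation and once at each position $\mathbf r$. The frequency is fixed and need not be resonant. The datum $c(\mathbf r)$ is the right singular vector of $\Delta S(\mathbf r)$ with the smallest singular value.

## IV. Reconstruction

### A. Independence of the multipole components

The following lemma holds for every $N$.

**Lemma 1.** *If the $N$ components of a solution $u$ of Eq. (1) are linearly independent on $\Omega$, then for every $m$ the determinant $\det(u_m,\dots,u_{m+N-1})$ vanishes only on a closed set of zero area.*

*Proof.* Solutions of Eq. (1) are real analytic, so it suffices to show that the determinant is not identically zero. The operators $D_\pm$ are mutually inverse on solutions, so the components of $u_m$ are also independent. We may therefore take $m=0$.

Let $n$ be the largest integer such that $u_0,\dots,u_{n-1}$ are independent at some point, and suppose that $n<N$. On a small disc about that point,

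$$\sum_{j=0}^n a_ju_j=0,\qquad a_n=1,$$

with smooth $a_j$. Applying $D_-$ gives

$$a_0u_{-1}+\sum_{j=0}^{n-1}(D_-a_j+a_{j+1})\,u_j=0.$$

If $a_0$ vanished on the whole disc, independence would give $a_{j+1}=-D_-a_j$ for every $j$. Then $a_n=0$, which is false.

So $a_0\ne0$ on a smaller disc, and there both $u_{-1}$ and $u_n$ lie in the span of $u_0,\dots,u_{n-1}$. By Eq. (2), all first derivatives of these $n$ vectors lie in their span. The span is therefore a constant proper subspace of $\mathbb C^N$. A fixed nontrivial combination of the components of $u$ then vanishes on the disc, and by analyticity on $\Omega$. This contradicts independence. ∎

Define a vector $C(\mathbf r)$ and two scalars $W_\pm(\mathbf r)$ by

$$C\cdot y=\det(u_{-p},\dots,u_p,y)\quad\text{for all }y,\qquad W_\pm=C\cdot u_{\pm(p+1)}.$$

Apply Lemma 1 to $u$ and to $v$. Outside a closed set of zero area, $W_+W_-\ne0$ and both $U$ and $V$ have rank $2p+1$. We call such points *regular*. At a regular point the null space of $\Delta S$ is the line spanned by $C$. The measured $c$ can therefore be normalized locally to be smooth, however irregular $t(\mathbf r)$ is.

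For any smooth $c$ and any solution $w$, the product rule and Eq. (2) give

$$(D_\pm^jc)\cdot w_m=\sum_{i=0}^j(-1)^i\binom ji D_\pm^{\,j-i}\,(c\cdot w_{m\pm i}). \tag{5}$$

If $c$ satisfies Eq. (4), it follows that for $0\le j\le 2p+1$,

$$(D_\pm^jc)\cdot u_{\pm m}=\begin{cases}0, & -p\le m\le p-j,\\ (-1)^j\,c\cdot u_{\pm(p+1)}, & m=p+1-j.\end{cases} \tag{6}$$

### B. Inversion formula

**Theorem 1.** *On a disc of regular points, let $c$ be a smooth nonzero null vector of $\Delta S$. Define $h(\mathbf r)\in\mathbb C^N$ by*

$$h\cdot y=\det\left(D_-^pc,\dots,D_-c,\;c,\;D_+c,\dots,D_+^pc,\;y\right). \tag{7}$$

*There are unique functions $\mathbf A=(A_x,A_y)$ and $B$ such that*

$$\nabla^2h=A_x\partial_xh+A_y\partial_yh+Bh, \tag{8}$$

*and the unperturbed fields are*

$$u(\mathbf r)=\mathrm{const}\times h(\mathbf r)\exp\left(-\frac12\int^{\mathbf r}\mathbf A\cdot d\mathbf l\right). \tag{9}$$

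*Moreover, let $w$ solve Eq. (1) on a connected open subset of $\Omega$. If $c\cdot w_m=0$ for $|m|\le p$ on some disc of regular points in that subset, then $w$ is a constant multiple of $u$ on the whole subset.*

A scan at one frequency therefore fixes all $N$ complex fields in $\Omega$ up to one common factor.

*Proof.* By Eq. (6), $u$ is annihilated by the $2p+1$ vectors $D_\pm^jc$ with $0\le j\le p$. We show that only multiples of $u$ have this property.

Let $y$ be annihilated by all of them. From $c\cdot y=0$ we have $y=\sum_{|m|\le p}y_mu_m$ with scalars $y_m$. Suppose that $y_m=0$ for $|m|>p+1-j$, which is true for $j=1$. Equation (6) then gives

$$0=(D_\pm^jc)\cdot y=(-1)^j\,y_{\pm(p+1-j)}\;c\cdot u_{\pm(p+1)}.$$

The last factor is nonzero at a regular point, so $y_{\pm(p+1-j)}=0$. Taking $j=1,\dots,p$ leaves $y=y_0u$.

The $2p+1$ vectors are therefore independent. Hence $h\neq0$, and $u=\phi h$ for a smooth nonvanishing scalar $\phi$. Since $u_{-1},u_0,u_1$ are independent, so are $h,\partial_xh,\partial_yh$. Equation (1) becomes

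$$\phi\nabla^2h+2\nabla\phi\cdot\nabla h+(\nabla^2\phi+k^2\phi)h=0. \tag{10}$$

This proves that Eq. (8) has a unique solution, and that $2\nabla\phi=-\phi\mathbf A$. Integration gives Eq. (9).

For the last statement, Eq. (5) shows that the same $2p+1$ vectors annihilate $w$, so $w=\phi'h$. Equation (10) holds for $\phi'$, and comparison with Eq. (8) gives $2\nabla\phi'=-\phi'\mathbf A$. Thus $\phi'/\phi$ is constant on the disc. Analyticity extends the conclusion to the connected set. ∎

For $p=1$, the vector $h$ is proportional to the cross product of $c$, $\partial_xc$ and $\partial_yc$ in $\mathbb C^4$. This is the classical recovery of a projective surface as the envelope of its tangent planes [14]. Lemma 1 shows that the envelope cannot degenerate for waves. The step from $h$ to $u$ uses the ratio idea of Ref. [13].

### C. An exactly solvable example

Take $p=1$ and $u=(e^{ikx},e^{iky},e^{-ikx},e^{-iky})$. Equation (4) gives

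$$c=(e^{-ikx},\,-e^{-iky},\,e^{ikx},\,-e^{iky}).$$

Solving $c\cdot h=\partial_xc\cdot h=\partial_yc\cdot h=0$, and scaling the first component of $h$ to one, we find

$$h=(1,\;e^{ik(y-x)},\;e^{-2ikx},\;e^{-ik(x+y)}).$$

This satisfies $\nabla^2h=-2ik\,\partial_xh$, so $\mathbf A=(-2ik,0)$. Equation (9) returns $he^{ikx}=u$, including the direction of each wave. The four intensities are uniform for real $k$, so they contain none of this information.

### D. Stability

Equation (9) differentiates the data. With noisy data it is better to fit a solution of Eq. (1) to Eq. (4). Let the scanned region $\Omega_s$ be bounded, open and connected, with closure in $\Omega$. Normalize $c=C/|C|$, and define the residual

$$R(w)^2=\Big\langle\sum_{|m|\le p}|c\cdot w_m|^2\Big\rangle,$$

where the brackets denote the average over $\Omega_s$.

**Theorem 2.** *Let $K\subset\Omega_s$ be compact, and let $\mathbf r_0\in K$ satisfy $u^1(\mathbf r_0)\ne0$. There is a constant $\Lambda$ such that*

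$$\max_K|w|\le\Lambda R(w) \tag{11}$$

*for every solution $w:\Omega_s\to\mathbb C^N$ of Eq. (1) with $w^1(\mathbf r_0)=0$.*

The set $K$ may contain points, or whole curves, that are not regular.

*Proof.* We use two standard properties of solutions of Eq. (1). A bound on a disc bounds all derivatives on a smaller disc. Also,

$$w(\mathbf r)=\int\chi(\mathbf s)\,w(\mathbf r+\mathbf s)\,d^2s \tag{12}$$

for every radial test function $\chi$ of sufficiently small support with $\int\chi(\mathbf s) J_0(k|\mathbf s|)\,d^2s=1$.

*Step 1: exceptional points are isolated.* Call a point *ordinary* if each of the families $\{D_-^iC\}_{i\ge0}$ and $\{D_+^iC\}_{i\ge0}$ spans $\mathbb C^N$ there. Call it *exceptional* otherwise.

By Eq. (6), the matrix $(D_-^iC)\cdot u_m$, with $0\le i\le N-1$ and $-p-1\le m\le p$, is triangular with diagonal entries $\pm W_-$. Hence

$$\Theta=\det(C,D_-C,\dots,D_-^{N-1}C)$$

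is nonzero wherever $W_-\ne0$. Near any point, extend $\Theta$ to a holomorphic function of independent variables $\xi=x+iy$ and $\zeta=x-iy$ on a product of discs. It is not identically zero, so we can choose $\zeta_0$ with $\Theta(\cdot,\zeta_0)\not\equiv0$.

Suppose that the vectors $D_-^iC$ fail to span at the real point $(\xi,\bar\xi)$. Every $D_-^l\Theta$ vanishes there, because it is a sum of determinants of these vectors. Since $D_-$ is proportional to $\partial_\zeta$, we get $\Theta(\xi,\cdot)\equiv0$. So $\xi$ is one of the isolated zeros of $\Theta(\cdot,\zeta_0)$. The same argument applies to $D_+$. Thus $\Omega_s$ contains only finitely many exceptional points.

*Step 2: a closed first-order system.* Let $F\subset\Omega_s$ be a compact set of ordinary points. Choose $j$ so that the terms with $i<j$ of each family already span $\mathbb C^N$ near $F$. Put $q=C\cdot w$. For $i<j$, the product rule gives

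$$D_-^iD_+^jq=(D_-^iC)\cdot w_j+\sum_{|l|<j}b_{il}\cdot w_l,$$

with smooth vectors $b_{il}$ that do not depend on $w$. The matrix with rows $D_-^iC$ has a smooth left inverse. We can therefore solve for $w_j$ in terms of the derivatives of $q$ and the vector $Y=(w_l)_{|l|<j}$. The same holds for $w_{-j}$. By Eq. (2),

$$\partial_\mu Y=M_\mu Y+L_\mu q,\qquad \mu=x,y, \tag{13}$$

near $F$. Here the $M_\mu$ are smooth matrices and the $L_\mu$ are differential operators with smooth coefficients.

*Step 3: propagation.* Fix a closed disc $K_1\subset\Omega_s$ with an ordinary center $\mathbf r_1$. Join $\mathbf r_1$ to any ordinary point $\mathbf r$ by a smooth path $\mathbf g(\tau)$ of ordinary points. This is possible by Step 1. Choose $\rho$ so small that all translates $\mathbf g+\mathbf s$ with $|\mathbf s|\le2\rho$ lie in a compact set $F$ of ordinary points and start in the interior of $K_1$. Integrating Eq. (13) along them gives

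$$Y(\mathbf r+\mathbf s)=\Phi(\mathbf s)\,Y(\mathbf r_1+\mathbf s)+\sum_\mu\int_0^1\Phi_\mu(\tau,\mathbf s)\,(L_\mu q)(\mathbf g(\tau)+\mathbf s)\,d\tau,$$

with smooth matrices $\Phi$ and $\Phi_\mu$.

Multiply by $\chi(\mathbf s-\mathbf s')$, where $\chi$ is supported in $|\mathbf s|<\rho$ and $|\mathbf s'|\le\rho$, and integrate over $\mathbf s$. By Eq. (12), the left side becomes $Y(\mathbf r+\mathbf s')$. The first term on the right is bounded by a constant times $\max_{K_1}|w|$. In the second term, integration by parts in $\mathbf s$ moves all derivatives off $q$. That term is then bounded by a constant times $\|q\|_{L^2(\Omega_s)}$, and hence by a constant times $R(w)$.

Near an exceptional point we bound $w$ by Eq. (12), with $\chi$ supported in a small annulus whose translates avoid that point. A finite covering now gives, for every compact $K'\subset\Omega_s$,

$$\max_{K'}|w|\le\Lambda_{K'}\Big(\max_{K_1}|w|+R(w)\Big). \tag{14}$$

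*Step 4: compactness.* Enlarge $K$ to contain $K_1$. If Eq. (11) fails, there is a sequence of solutions with $\max_K|w|=1$, $w^1(\mathbf r_0)=0$ and $R(w)\to0$. By Eq. (14), a subsequence converges with all derivatives on compact subsets of $\Omega_s$. The limit is a solution with $\max_K|w|=1$ and $C\cdot w_m=0$ for $|m|\le p$. By Theorem 1 it is a multiple of $u$. The condition at $\mathbf r_0$ forces that multiple to be zero, which is a contradiction. ∎

Now let $\tilde c$ be the measured unit vector, and let $\tilde R$ be the residual formed with it. Define the angular error $\alpha$ by $\cos\alpha=|\tilde c^\dagger c|$, and put $\delta^2=\langle\sin^2\alpha\rangle$. Scale $u$ so that $u^1(\mathbf r_0)=1$, and suppose that $\sum_{|m|\le p}|u_m|^2\le M^2$ on $\Omega_s$.

**Corollary.** *Let $w$ minimize $\tilde R$ among the solutions of Eq. (1) with this normalization and this bound. Then*

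$$\max_K|w-u|\le2\Lambda M\delta. \tag{15}$$

*Proof.* A minimizer exists by the interior derivative bounds and Fatou's lemma. Decomposing $\tilde c$ along and orthogonal to $c$ gives $\tilde R(u)\le M\delta$, so $\tilde R(w)\le M\delta$. Decomposing $c$ along and orthogonal to $\tilde c$ gives

$$R(w-u)=R(w)\le\tilde R(w)+M\delta\le2M\delta.$$

Now apply Theorem 2 to $w-u$. ∎

This fit is a convex least-squares problem, and it uses no derivatives of the data.

### E. Eigenfunctions without mode mixing

For this subsection only, we adopt the usual billiard model. The antennas are point currents at positions $\mathbf r_b$. Over the narrow band used, the closed cavity is described by a fixed self-adjoint operator with eigenvalues $E_n$ and orthonormal eigenfunctions $\psi_n$, which may be complex. The loss is uniform, so $z=k^2$ has imaginary part $\gamma>0$. Then

$$u^b=\sum_aG(\cdot,\mathbf r_a;z)\,I_{ab},\qquad G(\mathbf r,\mathbf r_a;z)=\sum_n\frac{\psi_n(\mathbf r)\psi_n^*(\mathbf r_a)}{E_n-z}.$$

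Green's identity on a scanned circle of radius $\rho$ about antenna $a$ gives

$$I_{ab}=\oint\left[u^b\,\partial_\rho J_0(k\rho)-J_0(k\rho)\,\partial_\rho u^b\right]dl.$$

The matrix $I$ is invertible because the $u^b$ are independent. The unknown constant of Theorem 1 cancels in $uI^{-1}$, so the scan gives $G$ itself.

The modes can now be separated by a rational filter, a standard idea in spectral analysis [15]. The $E_n$ are the poles of the impedance matrix of the empty cavity, and can be found by harmonic inversion [16].

Fix $E_n$, and let $\mathcal W$ be the set of the other distinct eigenvalues with $|E_m-E_n|<6\gamma$. Choose $Q>|\mathcal W|$ distinct frequencies with $|z_j-E_n|\le2\gamma$. Define weights $\beta_j$ by the partial fraction expansion

$$f(E)=\prod_{E_m\in\mathcal W}\frac{E-E_m}{E_n-E_m}\;\prod_{j=1}^Q\frac{E_n-z_j}{E-z_j}=\sum_{j=1}^Q\frac{\beta_j}{E-z_j}.$$

Then $f(E_n)=1$, and $f$ vanishes on $\mathcal W$. For $d=|E-E_n|\ge6\gamma$ we have $|E-E_m|\le2d$, and each factor of the second product has modulus at most $3\gamma/d$. Therefore

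$$|f(E)|\le2^{-Q}\,\frac{6\gamma}{d}\prod_{E_m\in\mathcal W}\frac{12\gamma}{|E_n-E_m|}.$$

The sum of $|\psi_m(\mathbf r_b)|^2/(E_m-E_n)^2$ over the distant modes converges, because $G$ is square integrable. Parseval's identity gives

$$\Big\|\sum_{j=1}^Q\beta_jG(\cdot,\mathbf r_b;z_j)-\psi_n\,\psi_n^*(\mathbf r_b)\Big\|_{L^2}\le\mathrm{const}\times2^{-Q}, \tag{16}$$

with a constant independent of $Q$. For a degenerate level, $\psi_n\psi_n^*(\mathbf r_b)$ is replaced by its sum over that level.

Every simple mode that couples to a port is thus recovered with its phase, whatever the ratio of bandwidth to mode spacing. Errors in $G$ are amplified by at most $\sum_j|\beta_j|$. This factor grows as levels approach each other or $Q$ increases, so the practical limit is set by noise.

## V. Limitations and Constraints

### A. Number of ports

The number $2p+2$ cannot be reduced when $t(\mathbf r)$ is unknown. Suppose that $N\le2p+1$. By Lemma 1 there is a closed disc on which $U$ and $V$ both have rank $N$. Take any sufficiently close second cavity, for example one with a slightly displaced wall, and mark its matrices with primes. Let $U'^+$ be the left pseudoinverse of $U'$ and $V'^+$ the right pseudoinverse of $V'$. Put

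$$T'=T+V'^+(\Delta S-V'TU')\,U'^+,\qquad t'=T'(1+\Gamma'T')^{-1}.$$

Then $V'T'U'=\Delta S$ on the whole disc. The matrix $t'$ is close to $t$, so it is invertible, and it is passive if $t$ is strictly passive. Two cavities with different fields thus give the same scan $\Delta S$. In particular, three ports do not suffice for $p=1$.

### B. Noise and perturbation size

Let $\Delta\tilde S$ be the measured matrix, with singular values $\tilde\sigma_1\ge\dots\ge\tilde\sigma_N$. Expanding $c$ in its right singular vectors gives

$$\sin\alpha\le|\Delta\tilde S\,c|\,/\,\tilde\sigma_{N-1}. \tag{17}$$

An error of norm $\epsilon$ in $\Delta S$ therefore gives $\sin\alpha\le\epsilon/\tilde\sigma_{N-1}$. The magnetic response is now useful signal, so a sphere or a post is preferable to the thin pin of Ref. [3].

A real body also has multipoles above order $p$. Consider a full-height conducting post of radius $a$, for which $t$ is diagonal:

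$$t_m=-\frac{J_m(ka)}{H_m^{(1)}(ka)},\qquad |t_m|\simeq\frac{\pi\,|ka/2|^{2|m|}}{|m|!\,(|m|-1)!}\quad(m\ne0).$$

Equation (3) then holds with infinite matrices. Choose a length $\ell$ smaller than the distance from $\mathbf r$ to the boundary of $\Omega$. Divide $U$, $V$ and $\Gamma$ by $|m|!\,(2/|k|\ell)^{|m|}$ for each multipole index $m$ that they carry. The rescaled entries decay geometrically, being expansion coefficients of solutions that are regular on a larger disc. The compensating rescaling makes $t_m$ of order $|m|(a/\ell)^{2|m|}$, while $t_0$ is of order $1/|\ln ka|$. Hence $1-t\Gamma\to1$ in norm as $a\to0$.

Dropping the indices $|m|>p$ thus changes $\Delta S$ by $O(a^{2p+2})$. At a regular point, the smallest nonzero singular value of the truncated matrix is at least a constant times $a^{2p}$. Equation (17) gives $\sin\alpha=O(a^2)$.

For four ports the scale of this error is $|t_2/t_1|\simeq|ka|^2/8$. This is about 0.3% for $a=0.5$ mm at 15 GHz. It is multiplied by a factor that depends on the local fields.

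### C. Conditioning and perturbation movement

The constant $\Lambda$ is always finite, but it depends on the fields and on $K$, and we have not bounded it uniformly. At the peak of a sharp isolated resonance the port fields are nearly proportional, so the inversion is poorly conditioned there. One should then work off the peak or use the frequency shift.

Positioning errors and the finite step size contribute to $\delta$. So does any effect of the scanning magnet on a ferrite. A body shorter than the cavity height also excites evanescent vertical modes. Their coupling to antennas and walls is not included in Eq. (3), and it matters near those objects and near cutoff. A full-height post excites no such modes.

## VI. Conclusions

One null vector per position determines the complex fields of a four-port planar cavity. Within the dipole description used by frequency-shift imaging, the reconstruction is exact for a perturbation of any strength and at any degree of modal overlap. It supplies the phase, removes the magnetic contribution, and needs no calibration of the perturbation. The port count is the least possible, and the reconstruction error is at most linear in the data error. The cavity stays sealed, with or without a magnetized ferrite. The accuracy attainable in a given apparatus remains to be established by experiment.

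## References

1. L. C. Maier, Jr. and J. C. Slater, J. Appl. Phys. **23**, 68 (1952).
2. S. Sridhar, Phys. Rev. Lett. **67**, 785 (1991).
3. A. Gokirmak, D.-H. Wu, J. S. A. Bridgewater, and S. M. Anlage, Rev. Sci. Instrum. **69**, 3410 (1998); arXiv:chao-dyn/9806023.
4. C. W. Steele, IEEE Trans. Microwave Theory Tech. **14**, 70 (1966).
5. K. G. Cognée *et al.*, Optica **6**, 269 (2019).
6. N. Savytskyy and L. Sirko, Phys. Rev. E **65**, 066202 (2002).
7. M. Barth and H.-J. Stöckmann, Phys. Rev. E **65**, 066208 (2002); arXiv:cond-mat/0205042.
8. T. Tudorovskiy, U. Kuhl, and H.-J. Stöckmann, arXiv:1011.6272.
9. P. Ambichl *et al.*, Phys. Rev. Lett. **119**, 033903 (2017).
10. N. Shaibe, J. Erb, and S. M. Anlage, arXiv:2608.19442.
11. J. Sol, L. Le Magoarou, and P. del Hougne, arXiv:2401.15415.
12. P. del Hougne, arXiv:2503.07239.
13. G. Bal and G. Uhlmann, Commun. Pure Appl. Math. **66**, 1629 (2013); arXiv:1111.5051.
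14. I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants* (Birkhäuser, Boston, 1994), Chap. 1.
15. M. R. Wall and D. Neuhauser, J. Chem. Phys. **102**, 8011 (1995).
16. U. Kuhl, R. Höhmann, J. Main, and H.-J. Stöckmann, Phys. Rev. Lett. **100**, 254101 (2008).
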